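\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}

\title[Short proofs for positive biharmonic functions]{Short proofs of the gradient estimates\\ for positive biharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Li and Wang proved a Cheng--Yau type estimate for positive biharmonic functions. They also showed that, on a complete manifold with nonnegative Ricci curvature, such a function satisfies $\Delta u\equiv c\ge0$ and $|\nabla u|^2\le 2cu$. We obtain both results from one application of the maximum principle, by maximizing over the coefficient of the gradient term as well as over the point. This improves the coefficient $1/(8n)$ in the local estimate to any number below $1/2$, which is the optimal range. We also give a short proof of their growth theorem for positive polyharmonic functions.
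\end{abstract}
\maketitle

\section{Introduction}

By Liouville's theorem, the only positive harmonic functions on $\R^n$ are the constants. Yau \cite{Yau} found that this depends only on the sign of the Ricci curvature. (All manifolds here are connected and without boundary.)

\begin{theorem}[Yau]\label{thm:yau}
A complete manifold with $\Ric\ge0$ carries no nonconstant positive harmonic function.
\end{theorem}

The gradient estimate of Cheng--Yau \cite{CY} is a local form of this theorem, and Li--Yau \cite{LY} proved its parabolic counterpart. For powers of the Laplacian, positivity limits growth without forcing constancy, as the biharmonic function $1+x_1^2$ shows. Kuran \cite{Kuran} proved that the positive solutions of $\Delta^ku=0$ on $\R^n$ are polynomials of degree at most $2k-2$. On manifolds with $\Ric\ge0$, Wang--Zhu \cite{WZ} and Bravo--Cortissoz \cite{BC1,BC2} studied solutions of polynomial growth. Jiang, Li and Wang \cite{JLW} then proved three theorems on positive solutions, with no growth assumption. We give simpler proofs of these results. The first is the one whose proof in \cite{JLW} uses both of the others.

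\begin{theorem}[{\cite[Theorem 1.2]{JLW}}]\label{thm:sharp}
If $(M^n,g)$ is complete with $\Ric\ge0$, and $u>0$ solves $\Delta^2u=0$ on $M$, then there is a constant $c\ge0$ with
\[
 \Delta u\equiv c\qquad\text{and}\qquad |\nabla u|^2\le 2cu .
\]
\end{theorem}

\begin{remark}
The case $c=0$ is Theorem \ref{thm:yau}, which we shall not use. The function $1+x_1^2$ shows that the factor $2$ cannot be lowered.
\end{remark}

The second result is the Cheng--Yau type estimate, which we prove in a stronger form. Theorem 1.4 of \cite{JLW} is the case $\Delta^2u=0$ and $a=1/(8n)$, for which $(1-2a)^{-4n}<4$.

\begin{theorem}\label{thm:local}
Let $R>0$ and $K\ge0$, and let $B_{2R}(p)$ be a ball in a complete manifold $(M^n,g)$ on which $\Ric\ge-(n-1)Kg$. If $u\in C^4(B_{2R}(p))$ satisfies $u>0$ and $\Delta^2u\le0$, then for every $a\in[0,\frac12)$,
\begin{equation}\label{eq:local}
 -\frac{\Delta u}{u}+a\frac{|\nabla u|^2}{u^2}
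 \le\frac{C(n)}{(1-2a)^{4n}}\left(\frac1{R^2}+K\right)\qquad\text{in }B_R(p).
\end{equation}
Consequently,
\begin{equation}\label{eq:root}
 \frac{|\nabla u|}{u}\le C(n)\left(\frac1R+\sqrt K+\sqrt{\frac{(\Delta u)_+}{u}}\right)\qquad\text{in }B_R(p).
\end{equation}
\end{theorem}

\begin{remark}
No such estimate holds for $a=1/2$. For $\varepsilon>0$, the function $\varepsilon+x_1^2-x_1^3$ is positive and biharmonic in the unit ball of $\R^n$. With $a=1/2$ and $x_1=s\in(0,\frac12)$, the left side of \eqref{eq:local} tends to $(4-3s)/(2s(1-s)^2)$ as $\varepsilon\to0$, and this is unbounded as $s\to0$.
\end{remark}

The third result treats all powers of the Laplacian.

\begin{theorem}[{\cite[Theorem 1.6]{JLW}}]\label{thm:poly}
Suppose that $(M^n,g)$ is complete with $\Ric\ge0$, that $k\ge2$, and that $u\in C^{2k}(M)$ satisfies $u>0$ and $\Delta^ku=0$. Fix any $p\in M$ and put $\Lambda=\sum_{i=0}^{k-1}|\Delta^iu(p)|$. Then
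\begin{enumerate}
\item $\Delta^{k-1}u$ is a nonnegative constant;
\item $|\Delta^ju(x)|\le C(n,k)\Lambda\,(1+d(x,p))^{2k-2j-2}$ for $x\in M$ and $0\le j\le k-1$;
\item $|\nabla\Delta^ju(x)|\le C(n,k)\Lambda\,(1+d(x,p))^{2k-2j-3}$ for $x\in M$ and $0\le j\le k-2$.
\end{enumerate}
\end{theorem}

In \cite{JLW}, Theorem \ref{thm:sharp} is reached in three stages. A heat equation argument and Yau's theorem show that $\Delta u$ is constant. The local estimate then gives $|\nabla u|^2\le8ncu$. Lastly, a second Bochner computation and a maximum principle at infinity reduce $8n$ to $2$. We need only the middle stage. The idea is to treat the coefficient $b$ in
\[
 \Phi_b=b\,\frac{|\nabla u|^2}{u^2}-\frac{\Delta u}{u}
\]
as a variable, and to maximize $(1-2b)^{4n}\eta^2\Phi_b$ jointly in $(x,b)$, where $\eta$ is a cut-off function. The first-order condition in $b$ absorbs the one bad term in the Bochner formula, so the coefficient need not be small. Theorem \ref{thm:sharp} follows by letting $R\to\infty$ and $a\to1/2$.

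The Bochner computation for $\Phi_b$ is that of \cite[Section 4]{JLW}, and we repeat it in full. Euclidean versions for semilinear equations appear in Fazly--Wei--Xu \cite{FWX} and Ng\^o--Nguyen--Phan \cite{NNP}. In particular, \cite[Corollary 1.3]{NNP} gives $|\nabla u|^2\le2u\Delta u$ for positive entire solutions of $\Delta^2u=-u^{-\gamma}$, $\gamma>1$, with $u=o(|x|^4)$. Varying the coefficient also has precedents: \cite{FWX} raises it by an iteration, and Li--Wu--Zhou \cite{LWZ} combine Bernstein's technique with a continuity method for a critical fourth-order equation. The joint maximum needs neither a starting estimate nor an iteration.

For Theorem \ref{thm:poly} we keep the plan of \cite{JLW}. One shows that the heat solution $\sum_{j<k} t^j\Delta^ju/j!$ stays positive, by combining a Harnack inequality with the fact that it is a polynomial in $t$ (for such solutions see also \cite{LZ,CM}). The proof in \cite{JLW} uses the Grigor'yan--Saloff-Coste theorem, Harnack chains, Ekeland's principle, a rescaling argument, Yau's theorem and the Li--Yau estimate. Of these we use only the last, and one lemma gives both the positivity and all three conclusions. The positivity statement in \cite{JLW} also covers manifolds with volume doubling and a Poincar\'e inequality; ours does not, and the theorem does not require it.

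Section \ref{sec:prelim} contains that lemma and the positivity statement, and Section \ref{sec:poly} deduces Theorem \ref{thm:poly}. Sections \ref{sec:local} and \ref{sec:sharp} prove Theorems \ref{thm:local} and \ref{thm:sharp}. These two sections are independent of Sections \ref{sec:prelim} and \ref{sec:poly}, and rely only on the Bochner formula and Laplacian comparison.

\section{Preliminaries}\label{sec:prelim}

This section is needed only for Theorem \ref{thm:poly}. In it, $(M^n,g)$ is complete with $\Ric\ge0$, and $k\ge2$.

\subsection{Two standard inequalities}
The first is the local Li--Yau estimate, with zero potential and $\alpha=2$.

\begin{theorem}[{\cite[Theorem 1.2]{LY}}]\label{thm:LY}
There is $A=A(n)>0$ such that every positive solution of $\partial_tU=\Delta U$ on $B_{2\rho}(x)\times(0,T]$ satisfies
\[
 \frac{|\nabla U|^2}{U^2}-2\frac{\partial_tU}{U}\le A\left(\frac1{\rho^2}+\frac1t\right)
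 \qquad\text{on }B_\rho(x)\times(0,T].
\]
\end{theorem}

The second says that a real polynomial $P$ of degree less than $k$ satisfies
\begin{equation}\label{eq:norms}
 T^j\max_{[0,2T]}|P^{(j)}|\le C(k)\max_{[T/2,T]}|P|\qquad(T>0,\ 0\le j\le k-1).
\end{equation}
For $T=1$ this holds because $\max_{[1/2,1]}|P|$ is a norm on a finite-dimensional space. The general case follows by scaling.

\subsection{Heat solutions that are polynomial in time}
Let $U$ be a smooth solution of $\partial_tU=\Delta U$ on $M\times[0,\infty)$ which is a polynomial in $t$ of degree less than $k$.

\begin{lemma}\label{lem:bound}
There is $C_1=C_1(n,k)\ge1$ such that, if $T>0$ and $U>0$ on $B_{2\sqrt T}(x)\times[0,T]$, then
\begin{equation}\label{eq:bound}
 |\partial_t^jU(x,t)|+\sqrt T\,|\nabla\partial_t^jU(x,t)|\le C_1T^{-j}\,U(x,T)
 \qquad(0\le t\le2T,\ 0\le j\le k-1).
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{thm:LY} with $\rho=\sqrt T$ gives, at the point $x$ and for $0<t\le T$,
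\begin{equation}\label{eq:LY}
 |\nabla U|^2\le2U\left(\partial_tU+\frac At\,U\right).
\end{equation}
Hence $t^AU(x,t)$ is nondecreasing on $(0,T]$, and so $0<U(x,t)\le2^AU(x,T)$ on $[T/2,T]$. Now \eqref{eq:norms} bounds the first term of \eqref{eq:bound}. Inserting the cases $j=0,1$ of this bound into \eqref{eq:LY}, we get $\sqrt T\,|\nabla U(x,t)|\le C(n,k)U(x,T)$ on $[T/2,T]$. To bound the second term, apply \eqref{eq:norms} to $P(t)=\langle\nabla U(x,t),e\rangle$ for each unit vector $e\in T_xM$.
\end{proof}

The next statement is the case $\Ric\ge0$ of \cite[Proposition 2.5]{JLW}. We prove it by point-picking of the usual kind; compare \cite[Lemma 5.1]{PQS}.

\begin{proposition}\label{prop:positive}
If $U(\cdot,0)>0$ on $M$, then $U>0$ on $M\times[0,\infty)$.
\end{proposition}

\begin{proof}
Put $\delta=1/(2C_1)$. If $U>0$ on $B_{2\sqrt T}(x)\times[0,T]$, then \eqref{eq:bound} with $j=1$ gives
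\[
 U(x,(1+\delta)T)\ge(1-C_1\delta)\,U(x,T)>0.
\]
Every point $(x,t)$ of the closed set $Z=\{U\le0\}$ has $t>0$. Taking $T=t/(1+\delta)$ above, we see that $Z$ must also contain a point $(x',t')$ with
\[
 t'\le\frac t{1+\delta},\qquad d(x,x')\le2\sqrt t .
\]
If $Z$ is nonempty, repeating this step gives points $(x_i,t_i)\in Z$ with $t_i\le(1+\delta)^{-i}t_0$ and $\sum_i d(x_i,x_{i+1})<\infty$. By completeness they converge to a point $(x_\infty,0)\in Z$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By elliptic regularity $u$ is smooth. Because $\Delta^ku=0$, the function
\[
 U(x,t)=\sum_{j=0}^{k-1}\frac{t^j}{j!}\,\Delta^ju(x)
\]
solves the heat equation. It is positive by Proposition \ref{prop:positive}, so \eqref{eq:bound} holds for all $x$ and all $T>0$. The case $j=0$, $t=T$ gives $|\nabla\log U(\cdot,T)|\le C_1/\sqrt T$ on $M$. For $\sqrt T\ge1+d(x,p)$, integration along a minimizing geodesic yields
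\[
 U(x,T)\le e^{C_1}U(p,T)\le e^{C_1}\Lambda T^{k-1}.
\]
For these $T$, the case $t=0$ of \eqref{eq:bound} therefore gives
\[
 |\Delta^ju(x)|+\sqrt T\,|\nabla\Delta^ju(x)|\le C_1e^{C_1}\Lambda\,T^{k-1-j}\qquad(0\le j\le k-1).
\]
The choice $\sqrt T=1+d(x,p)$ proves (2) and (3). Taking $j=k-1$ and $T\to\infty$ shows that $\nabla\Delta^{k-1}u=0$. Finally, $\Delta^{k-1}u(x)=(k-1)!\lim_{t\to\infty}t^{1-k}U(x,t)\ge0$, which proves (1).
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Here $C$ denotes constants depending only on $n$, and we write
\[
 f=\log u,\qquad G=|\nabla f|^2,\qquad q=\frac{\Delta u}{u},\qquad \Phi_b=bG-q .
\]

\begin{proof}[Proof of Theorem \ref{thm:local}]
{\sl Step 1. The Bochner formula.}
Fix $b\in[0,\frac12]$ and write $\Phi=\Phi_b$. From $\Delta(qu)\le0$, and from the Bochner formula with $\Delta f=q-G$, we have
\begin{align*}
 \Delta q+2\langle\nabla f,\nabla q\rangle&\le-q^2,\\
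 \Delta G+2\langle\nabla f,\nabla G\rangle&\ge2|\nabla^2f|^2+2\langle\nabla f,\nabla q\rangle-2(n-1)KG .
\end{align*}
Subtract the first line from $b$ times the second. On the right, substitute $\langle\nabla f,\nabla q\rangle=2b\nabla^2f(\nabla f,\nabla f)-\langle\nabla f,\nabla\Phi\rangle$ and use $2b\le1$. The result is
\[
 \Delta\Phi+2(1+b)\langle\nabla f,\nabla\Phi\rangle+(n-1)KG
 \ge q^2-2b^3G^2+2b\,|\nabla^2f+b\,df\otimes df|^2 .
\]
Here $q^2-2b^3G^2=\Phi^2-2bG\Phi+b^2(1-2b)G^2$. The tensor in the last term has trace $-\Phi-(1-2b)G$, so its squared norm is at least $(1-2b)^2G^2/n$ where $\Phi\ge0$. Since $b+\frac2n(1-2b)\ge\frac1{2n}$ on $[0,\frac12]$, we conclude that
\begin{equation}\label{eq:bochner}
 \Delta\Phi+3\sqrt G\,|\nabla\Phi|+(n-1)KG\ge\Phi^2-2bG\Phi+\frac{b(1-2b)}{2n}G^2
 \qquad\text{where }\Phi\ge0 .
\end{equation}

{\sl Step 2. A maximum in both $x$ and $b$.}
Let $\rho=3R/2$, $r=d(p,\cdot)$ and $\eta=1-r^2/\rho^2$. On the compact set $\{r\le\rho\}\times[0,\frac12]$ consider
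\[
 H(x,b)=(1-2b)^{4n}\,\eta(x)^2\,\Phi_b(x).
\]
As $\eta\ge5/9$ on $B_R(p)$, estimate \eqref{eq:local} follows once we show $\max H\le C(R^{-2}+K)$. We may suppose that the maximum is positive. It is then attained at some $(x_0,b)$ with $b<\frac12$, $\eta(x_0)>0$ and $\Phi(x_0)>0$, where $\Phi=\Phi_b$. From now on we evaluate at this point.

First vary $b$. The derivative $\partial_bH$ is a positive multiple of $(1-2b)G-8n\Phi$. Hence
\[
 (1-2b)G\le8n\Phi,\qquad\text{with equality unless }b=0 .
\]
In either case the last term of \eqref{eq:bochner} equals $4bG\Phi$. Setting $S=\Phi+2bG$, we obtain
\begin{equation}\label{eq:key}
 \Phi S\le\Delta\Phi+3\sqrt G\,|\nabla\Phi|+(n-1)KG,
 \qquad G\le8n\Phi+2bG\le8nS .
\end{equation}

Next vary $x$. If $x_0=p$, then $r^2$ is smooth near $x_0$ and $\Delta r^2=2n$ at $x_0$. Otherwise, following Calabi \cite{Calabi}, replace $r$ by $d(p,p')+d(p',\cdot)$, where $p'$ is the midpoint of a minimizing geodesic from $p$ to $x_0$. This function is smooth near $x_0$, is at least $r$, and equals $r$ at $x_0$. So $\eta^2\Phi$ still has a local maximum at $x_0$, and Laplacian comparison gives $\Delta r^2\le2+2(n-1)(2+\sqrt K\rho)$ there. Put $\sigma=(R^{-2}+K)/\eta^2$, so that $K\le\sigma$. In both cases, the conditions $\nabla(\eta^2\Phi)=0$ and $\Delta(\eta^2\Phi)\le0$ give
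\[
 |\nabla\Phi|=\frac{2|\nabla\eta|}{\eta}\,\Phi\le C\sqrt\sigma\,\Phi,
 \qquad
 \Delta\Phi\le\left(\frac{6|\nabla\eta|^2}{\eta^2}-\frac{2\Delta\eta}{\eta}\right)\Phi\le C\sigma\Phi .
\]
Thus \eqref{eq:key} becomes $\Phi S\le C(\sigma\Phi+\Phi\sqrt{\sigma S}+\sigma S)$. Dividing by $S$ and using $S\ge\Phi>0$, we find
\[
 \Phi\le C\bigl(\sigma+\sqrt{\sigma\Phi}\bigr),\qquad\text{and so}\qquad\Phi\le C\sigma .
\]
Therefore $\max H\le\eta^2\Phi\le C(R^{-2}+K)$, which proves \eqref{eq:local}. For \eqref{eq:root}, set $a=1/(8n)$, move $\Delta u/u$ to the right side and take square roots.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In \eqref{eq:local} take $K=0$, let $R\to\infty$, and then let $a\to1/2$. This shows that every positive biharmonic function $v$ on $M$ satisfies
\begin{equation}\label{eq:global}
 |\nabla v|^2\le2v\,\Delta v .
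\end{equation}
In particular $\Delta u\ge0$. So $v=1+\Delta u$ is positive and harmonic, and \eqref{eq:global} gives $\nabla v=0$. Hence $\Delta u$ is a constant $c\ge0$, and \eqref{eq:global} with $v=u$ reads $|\nabla u|^2\le2cu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC1} J. E. Bravo and J. C. Cortissoz, \emph{Liouville theorem for biharmonic functions on manifolds of nonnegative Ricci curvature}, arXiv:2511.08358.

\bibitem{BC2} J. E. Bravo and J. C. Cortissoz, \emph{A polyharmonic Liouville hierarchy on complete manifolds of nonnegative Ricci curvature}, arXiv:2512.04141.

\bibitem{Calabi} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

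\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Optimal bounds for ancient caloric functions}, Duke Math. J. \textbf{170} (2021), 4171--4182.

\bibitem{FWX} M. Fazly, J. Wei and X. Xu, \emph{A pointwise inequality for the fourth-order Lane--Emden equation}, Anal. PDE \textbf{8} (2015), 1541--1563.

\bibitem{JLW} G. Jiang, M. Li and Z. Wang, \emph{A Cheng--Yau type estimate for positive biharmonic functions}, arXiv:2609.05965.

\bibitem{Kuran} \"U. Kuran, \emph{Generalizations of a theorem on harmonic functions}, J. London Math. Soc. \textbf{41} (1966), 145--152.

\bibitem{LWZ} H. Li, T. Wu and X. Zhou, \emph{Classification of solutions to a critical fourth-order equation on complete non-compact manifolds}, arXiv:2609.07657.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{LZ} F. Lin and Q. S. Zhang, \emph{On ancient solutions of the heat equation}, Comm. Pure Appl. Math. \textbf{72} (2019), 2006--2028.

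\bibitem{NNP} Q. A. Ng\^o, V. H. Nguyen and Q. H. Phan, \emph{A pointwise inequality for a biharmonic equation with negative exponent and related problems}, arXiv:1705.02726.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139} (2007), 555--579.

\bibitem{WZ} L. Wang and M. Zhu, \emph{The qualitative behavior for biharmonic functions on open manifolds}, arXiv:2511.09393.

\bibitem{Yau} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
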